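\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{Mthm}{Main Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\U}{\mathrm{U}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\title[Toledo invariants and components]{Toledo invariants and connected components of $\U(p,q)$ representation spaces of 2-orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The type of a representation of a cocompact Fuchsian group into $\U(p,q)$ consists of its Toledo invariant and its conjugacy classes at the cone points. When the genus is positive or $\min(p,q)=1$, we show that types classify the connected components of the representation space, and we determine the types that occur. In genus zero with $p,q\geq 2$, we show that types do not always classify the components, that outside one symmetric case they still classify the components of the irreducible locus, and that a finite recursion finds the types that occur.
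\end{abstract}

\maketitle

\section*{Introduction}

This paper is about the space $\Hom(\Gamma,\U(p,q))$, where $\Gamma$ is the fundamental group of a closed oriented hyperbolic 2-orbifold $O$. We ask which values the Toledo invariant takes, and what the connected components are. Krebs \cite{Krebs} answered the first question for $\U(2,1)$, when $O$ is a sphere whose cone points have pairwise coprime orders. He deduced a lower bound for the number of components and left the exact number open. We answer the first question for all $O$, $p$ and $q$. We answer the second whenever $O$ has positive genus or $\min(p,q)=1$, and we show that the same answer is false in general.

The closest earlier results are the following.

\begin{itemize}
\item Without cone points, the Toledo invariant classifies the components. This is due to Xia \cite{Xia} for $\U(p,1)$, and to Bradlow, Garc\'ia-Prada, Gothen and Heinloth \cite{BGG}, \cite{BGGH} in general.

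\item Garc\'ia-Prada, Logares and Mu\~noz \cite{GLM} settle existence and connectedness in positive genus, for generic conjugacy classes with distinct eigenvalues. They leave genus zero open.

\item For $\PU(1,1)$ the components are known in every genus \cite{JN}, \cite{Mondello}.

\item Marc-Zwecker \cite{MZ} shows that the triples of elliptic classes in $\PU(p,1)$ containing elements with product $1$ form a finite union of polytopes, and finds these polytopes for $p=2$.

\item In genus zero, Khoi \cite{Khoi} computes $\PU(2,1)$ representation spaces of some Brieskorn spheres, and compact components for $\mathrm{SU}(p,q)$ are studied in \cite{TT}, \cite{Wu}.
\end{itemize}

Let $O$ have genus $g$ and cone points of orders $m_1,\dots,m_n$, with corresponding generators $u_1,\dots,u_n\in\Gamma$. Let $p\geq q\geq1$. The conjugacy class of $\rho(u_k)$ is given by its eigenvalues $e^{2\pi i a_{k,1}},\dots,e^{2\pi i a_{k,p}}$ on positive vectors and $e^{2\pi i b_{k,1}},\dots,e^{2\pi i b_{k,q}}$ on negative vectors. Accordingly, a \emph{type} $v=(\tau,a,b)$ consists of unordered lists $a_{k,\bullet}$, $b_{k,\bullet}$ in $[0,1)\cap\frac1{m_k}\Z$ and a number $\tau$, the Toledo invariant, with
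\begin{equation}\label{cong}
\tau\equiv\sum a_{k,i}\quad\text{and}\quad -\tau\equiv\sum b_{k,j}\pmod{\Z}.
\end{equation}
The representations of type $v$ form an open and closed set $\R(v)$. We call $v$ \emph{balanced} if $p=q$, $\tau=0$ and $a=b$. Writing $\fr{x}$ for the fractional part of $x$, put $v^*=(-\tau,\fr{-a},\fr{-b})$ and
\[
\Lambda^{\pm}=q(2g-2)+\sum_{k=1}^n\max_{\pi}\sum_{j=1}^q\fr{\pm(a_{k,\pi(j)}-b_{k,j})},
\]
where $\pi$ runs over the injections $\{1,\dots,q\}\to\{1,\dots,p\}$.

A vector bundle on $O$ has a rank, a degree and weights at the cone points. We call such data $(r,d,a)$ \emph{nonpositive} if some bundle with these data has no subsheaf of positive degree. For $r=1$, and by convention for $r=0$, this means $d\leq0$. In every rank it is a numerical condition (Lemma \ref{generic}).

\begin{Mthm}
Let $O$ be a closed oriented hyperbolic $2$-orbifold of genus $g$, let $p\geq q\geq 1$, and let $v$ be a type.
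\begin{itemize}
\item[(i)] If $g\geq1$ or $q=1$, then $\R(v)$ is connected or empty.

\item[(ii)] If $g\geq1$, then $\R(v)\neq\emptyset$ if and only if $-\Lambda^-\leq2\tau\leq\Lambda^+$.

\item[(iii)] If $q=1$, then $\R(v)\neq\emptyset$ if and only if both $v$ and $v^*$ satisfy
\begin{itemize}
\item[$(\star)$] at least one of $(p,\tau,a)$ and $(p-1,\,2\tau-\Lambda^+,\,a^\flat)$ is nonpositive.
\end{itemize}
Here $a^\flat$ is obtained by deleting, for each $k$, one weight $a_{k,i}$ that maximizes $\fr{a_{k,i}-b_{k,1}}$.

\item[(iv)] For all $g,p,q$, the finite numerical recursion of Proposition \ref{recursion} decides whether $\R(v)\neq\emptyset$.

\item[(v)] For all $g,p,q$, if $v$ is not balanced, then the set of irreducible representations in $\R(v)$ is connected or empty.

\item[(vi)] If $q\geq2$ and $O$ is the sphere with cone orders $(2,2,2,12)$, then $\R(v)$ is disconnected for some $v$.
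\end{itemize}
\end{Mthm}

Parts (i)--(iii) give the exact number of components when $g\geq1$ or $q=1$. Part (iii) also solves the multiplicative Horn problem in $\U(p,1)$ for any number of classes of finite order. The results pass to $\PU(p,1)$, including representations that do not lift (Cor. \ref{projective}), and for $\PU(2,1)$ the criterion has a closed form (Cor. \ref{closed}). The hypothesis in (v) cannot be dropped; see the end of \S\ref{irreducible}.

We work with Higgs bundles on $O$. In \S\ref{rankone}, we observe that for $q=1$ semistability splits into two independent conditions, one on each half of the Higgs field. In \S\ref{positive}, we use Hitchin's energy function as in \cite{BGG} and \cite{GLM}; twisting by the Jacobian replaces the genericity assumption. The recursion of \S\ref{general} is the top-dimensional part of the wall-crossing of Garc\'ia-Prada and Heinloth \cite{GPH}, whose parabolic version is due to Do \cite{Do}. In \S\ref{irreducible}, we adapt a Chern class argument of Mukai \cite{Mukai}, \cite[\S4]{KLS} to a finite quotient of a ruled surface. Markman \cite{Markman} used the same ruled surface to study the cohomology of Higgs moduli spaces.

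Two questions remain open. We do not count the components of $\R(v)$ when $g=0$ and $q\geq2$, and we do not count the components of the irreducible locus of a balanced type.

\section{Toledo invariants and types}\label{Toledo}

In this section we fix conventions and reduce to semisimple representations.

Write $O=\Gamma\backslash\mathbf H^2$, with $u_k$ a counterclockwise rotation by $2\pi/m_k$. Also write $O=G\backslash\Sigma$, with $\Sigma$ a compact Riemann surface and $G$ a finite group. A bundle on $O$ is a $G$-equivariant bundle on $\Sigma$. Its degree is its degree on $\Sigma$ divided by $|G|$. Its \emph{weights} at the $k$th cone point are the numbers $a\in[0,1)$ for which $e^{2\pi ia}$ is an eigenvalue of $u_k$ on the fibre. The degree is congruent modulo $\Z$ to the sum of all weights \cite{FS}.

Given $\rho:\Gamma\to\U(p,q)$, an equivariant map from $\mathbf H^2$ to the symmetric space splits the flat bundle as $V\oplus W$, with $V$ positive and $W$ negative. The map is unique up to equivariant homotopy. The \emph{Toledo invariant} is $\tau=\deg V=-\deg W$. The weights of $V$ and $W$ are the lists $a$ and $b$, so (\ref{cong}) holds. Since $\tau$ is continuous and conjugacy classes of elements of given finite order are isolated, the type is locally constant. By the Milnor--Wood inequality on $\Sigma$ (see \cite{BGG}), only types with $2|\tau|\leq q\kappa$ can occur, where $\kappa=2g-2+\sum(1-1/m_k)$. There are finitely many of these.

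Let $\R^+(v)\subset\R(v)$ be the set of semisimple representations. By \cite{RS}, $\R(v)$ deformation retracts onto a subset of $\R^+(v)$, and each point moves within the closure of its conjugacy class. As $\U(p,q)$ is connected, the components of $\R(v)$, $\R^+(v)$ and $\R^+(v)/\U(p,q)$ correspond bijectively.

\section{Bundles on 2-orbifolds}\label{bundles}

Here we prove four lemmas on holomorphic bundles for later use.

The \emph{type} of a bundle is the triple $e=(r,d,a)$ of its rank, degree and weights. Bundles of a given type form a smooth irreducible stack. The canonical bundle $K$ has degree $\kappa$ and weights $1-1/m_k$. For bundles of types $e$ and $e'$, Riemann--Roch \cite{FS} computes $\dim\Hom-\dim\Ext^1$ as
\begin{equation}\label{RR}
\chi(e,e')=rd'-r'd+rr'(1-g)-\sum_{k,i,j}\fr{a'_{k,j}-a_{k,i}}.
\end{equation}
Let $\Jac$ be the Jacobian of the Riemann surface underlying $O$. Tensoring by $\Jac$ preserves types. We abbreviate Harder--Narasimhan to HN, and call a type \emph{semistable} if it contains a semistable bundle.

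The first lemma is standard \cite{AB}. For $g=0$, see \cite{AW}, \cite{Belkale} for a description of the semistable types by quantum Schubert calculus.

\begin{Lem}\label{generic}
Every type $e$ is uniquely a sum $e_1+\dots+e_l$ of semistable types of strictly decreasing slopes with $\chi(e_i,e_j)=0$ for $i<j$. This is the HN type of a general bundle. Thus $e$ is semistable if and only if there is no such sum with $l\geq2$, and $e$ is nonpositive if and only if $\deg e_1\leq0$.
\end{Lem}

\begin{proof}
The HN stratum of type $(e_1,\dots,e_l)$ has codimension $-\sum_{i<j}\chi(e_i,e_j)$, and each $\chi(e_i,e_j)$ is at most $0$. Exactly one stratum is open. Having no subsheaf of positive degree is an open condition.
\end{proof}

This is a finite recursion on the rank. Once the ranks and weights of the $e_i$ are chosen, the equations $\chi=0$ determine their degrees.

\begin{Lem}\label{polygon}
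Let $0\to B\to F\to A\to0$ be a nonsplit extension, where every HN slope of $A$ exceeds every HN slope of $B$. Then $F$ has no subsheaf with the rank and degree of $A$. Its HN polygon lies below that of $A\oplus B$ and differs from it.
\end{Lem}

\begin{proof}
Choose $c$ strictly between the two sets of slopes, and put $\deg'=\deg-c\cdot\rk$. If $F'\subset F$ has image $A'$ in $A$, then
\[
\deg'F'=\deg'(F'\cap B)+\deg'A'\leq\deg'A.
\]
Equality forces $F'\cap B=0$ and $A'=A$, which splits the extension. Finally, $F$ degenerates to $A\oplus B$, and HN polygons rise under degeneration.
\end{proof}

For types $e,e'$ with $r\geq r'\geq1$, put
\[
\delta(e,e')=d-d'+\sum_k\min_\pi\sum_{j=1}^{r'}\fr{a'_{k,j}-a_{k,\pi(j)}},
\]
where $\pi$ runs over injections. Let $e_V=(p,\tau,a)$ and $e_W=(q,-\tau,b)$. Since $\fr{x-1/m}+\fr{-x}=1-1/m$ for $x\in\frac1m\Z$, we have
\begin{equation}\label{delta}
\delta(e_V,e_W\otimes K)=2\tau-\Lambda^+.
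\end{equation}

\begin{Lem}\label{surj}
Fix a bundle $B$ of type $e'$, and let $\delta=\delta(e,e')$. Let $\mathcal S$ be the stack of pairs $(A,\phi)$, where $A$ has type $e$ and $\phi:A\to B$ has torsion cokernel.
\begin{itemize}
\item[(a)] $\mathcal S$ is smooth, and irreducible if nonempty. The same holds if $B$ varies in a smooth irreducible family.
\item[(b)] Every pair has $\deg\ker\phi\geq\delta$. If $r=r'$, then $\mathcal S\neq\emptyset$ if and only if $\delta\leq0$.
\item[(c)] If $r>r'$, then $\mathcal S\neq\emptyset$. The kernel of a general pair has degree $\delta$, and its weights are those left unused by a minimizing $\pi$. Every bundle of this type is the kernel of some pair.
\end{itemize}
\end{Lem}

\begin{proof}
The deformation complex $\sHom(A,A)\to\sHom(A,B)$ has torsion cokernel. So its $\HH^2$ vanishes, even after twisting by $\mathcal O(-D)$ for an effective divisor $D$. Hence $\mathcal S$ is smooth, and smooth over the base when $B$ varies. Moreover, once $A$ is trivialized along $D$, the map sending a pair to the jet $\phi|_D$ is smooth, hence open.

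At the $k$th cone point, equivariant row and column operations bring $\phi$ to a form whose $j$th row has a single nonzero entry $z^{d_j}$, in column $\pi(j)$. Here $d_j/m_k\equiv a'_{k,j}-a_{k,\pi(j)}$ modulo $\Z$. So the cokernel has degree at least $\delta-d+d'$, which gives the inequality in (b). Jets whose cokernel has minimal length form a nonempty open subset of a vector space. They fall into finitely many normal forms, so one normal form is dense. At an ordinary point, the nonsurjective jets have codimension $r-r'+1$, and for $r=r'$ those whose determinant has a double zero have codimension $2$.

It follows that on a dense open subset of $\mathcal S$ the kernel has a fixed type, and the cokernel $Q$ is a fixed sheaf supported at the cone points, plus $-\delta$ reduced ordinary points if $r=r'$. All such pairs are obtained by choosing these points, a surjection $B\to Q$, a bundle $N$ of the fixed type (zero if $r=r'$), and an extension $0\to N\to A\to\ker(B\to Q)\to0$. Conversely, every such choice gives a point of $\mathcal S$, because types are additive in exact sequences. The choices form an irreducible stack, which is nonempty if $r>r'$ or $\delta\leq0$.
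\end{proof}

\begin{Lem}\label{theta}
Let $g\geq1$, and let $F\neq0$ be a bundle with $H^0(F\otimes L)=0$ for all $L\in\Jac$. Then $\chi(F)<0$.
\end{Lem}

\begin{proof}
Clearly $\chi(F)\leq0$. If $\chi(F)=0$, then all cohomology of every $F\otimes L$ vanishes, so the determinant of cohomology is a trivial line bundle on $\Jac$. But its dual is numerically $\rk F$ times the theta divisor, hence ample.
\end{proof}

\section{$\U(p,q)$ Higgs bundles}\label{Higgs}

We now recall the facts that translate our questions into algebraic geometry.

\begin{Def}
A \emph{$\U(p,q)$ Higgs bundle} is a bundle $E=V\oplus W$ with a field $\theta=(\beta,\gamma)$, where $\beta:W\to V\otimes K$ and $\gamma:V\to W\otimes K$. It has type $v$ if $V$ and $W$ have types $e_V$ and $e_W$. It is \emph{semistable} (resp. \emph{stable}) if every proper nonzero $\theta$-invariant subbundle $V'\oplus W'$ has degree $\leq0$ (resp. $<0$). It is \emph{polystable} if it is a sum of stable ones of degree zero.
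\end{Def}

Let $\M(v)$ be the moduli space of polystable objects. A semistable object defines a point of $\M(v)$, the sum of its Jordan--H\"older factors, and this point varies continuously in families.

A \emph{chain}, or system of Hodge bundles, is a bundle $E=\bigoplus E_j$ with maps $\theta:E_j\to E_{j-1}\otimes K$. We regard it as a Higgs bundle with $V$ the even part and $W$ the odd part.

\begin{Lem}\label{NAH}
{\rm (a)} $\M(v)$ is homeomorphic to $\R^+(v)/\U(p,q)$. The irreducible representations correspond to a Zariski open subset of the stable locus.

{\rm (b)} The \emph{energy} $\|\theta\|^2_{L^2}$ is a proper continuous function on $\M(v)$, additive in direct sums. Unless the point $(E,\theta)$ is fixed by the scaling action of $\C^*$, the energy of $(E,t\theta)$ is strictly increasing in $t>0$. The stable summands of a fixed point are chains.
\end{Lem}

\begin{proof}
These are the results of \cite{Hitchin}, \cite{Simpson92}, \cite{BGG}, applied equivariantly on $\Sigma$. See \cite{NS}, \cite{GLM} and \cite[\S3]{ALS} for the orbifold versions.
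\end{proof}

For chains $E,F$, let $C_k(E,F)$ be the complex
\[
\bigoplus_j\sHom(E_j,F_{j-k})\longrightarrow\bigoplus_j\sHom(E_j,F_{j-k-1})\otimes K,\qquad h\mapsto\theta h-h\theta.
\]
Its $\HH^0$ consists of the maps $E\to F$ that commute with $\theta$ and lower the grading by $k$. Its $\HH^2$ is dual to the space of such maps $F\to E$ that raise the grading by $k+1$. We write $\Ext^i(E,F)=\HH^i(C_0(E,F))$; these groups govern deformations and extensions of chains. Their Euler characteristic depends only on the types $\mathbf e=(e_j)$ and $\mathbf f=(f_j)$:
\[
\chi(\mathbf e,\mathbf f)=\sum_j\bigl(\chi(e_j,f_j)-\chi(e_j,f_{j-1}\otimes K)\bigr).
\]
The deformations of $E$ as a $\U(p,q)$ Higgs bundle are governed by the sum of the $C_k(E,E)$ with $k$ even, and $t\in\C^*$ acts on $\HH^1(C_k(E,E))$ by $t^{-k}$.

From now on chains are indexed by $0\leq j\leq p+q$. Fix integers $0<c_0<\dots<c_{p+q}$ whose averages over distinct intervals of indices are distinct; powers of a large integer will do. Let $\mu=\deg/\rk$, and put
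\[
w(E)=\frac{\sum c_j\rk E_j}{\rk E},\qquad \mu_s=\mu+sw\quad(0\leq s<\infty),\qquad\mu_\infty=w.
\]
We also use the lexicographically ordered slopes $\mu_{s^\pm}=(\mu_s,\pm w)$ and $\mu_{\infty^-}=(w,\mu)$. A chain of degree zero is $\mu_0$-semistable if and only if it is semistable as a Higgs bundle, because HN filtrations are unique and hence graded.

\begin{Lem}\label{ext2}
Let $0<s\leq\infty$ or $s=0^+$. If $E$ and $F$ are $\mu_s$-semistable chains of the same slope, then $\Ext^2(E,F)=0$.
\end{Lem}

\begin{proof}
A nonzero map $F\to E$ raising the grading by one identifies a quotient $I$ of $F$ with a subchain $I'$ of $E$, with $\mu(I')=\mu(I)$ and $w(I')>w(I)$. Then $\mu_s(F)\leq\mu_s(I)<\mu_s(I')\leq\mu_s(E)$, a contradiction.
\end{proof}

\section{Systems of Hodge bundles on 2-orbifolds}\label{Hodge}

By Lemma \ref{NAH}, every component of $\M(v)$ contains a chain. In this section we find out which chains are needed and when they exist.

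\subsection{The case of $\U(p,1)$}\label{rankone}

\begin{Prop}\label{prop1}
If $q=1$, then $\M(v)$ is connected or empty. It is nonempty if and only if $v$ and $v^*$ satisfy $(\star)$.
\end{Prop}

After twisting by $\Jac$, we may assume that $W$ is a fixed line bundle. Call $\gamma$ \emph{good} if its kernel has no subsheaf of positive degree. Call $\beta$ \emph{good} if its transpose $V^*\to W^*\otimes K$ is good. An invariant subbundle $V'\oplus W'$ has $W'=0$ or $W'=W$. In the first case $V'\subset\ker\gamma$, and in the second $(V/V')^*$ lies in the kernel of the transpose of $\beta$. So $E$ is semistable if and only if $\beta$ and $\gamma$ are both good.

Let $V_+$, $V_0$ and $V_-$ be the subquotients of the HN filtration of $V$ that collect the positive, zero and negative slopes. We call $(V,\beta,\gamma)$ \emph{split} if $V=V_+\oplus V_0\oplus V_-$, the map $\gamma$ vanishes on $V_0\oplus V_-$, and $\beta$ takes values in $V_-\otimes K$. We call it \emph{reduced} if in addition $V_+,V_0,V_-$ have the same types as they do for a general bundle of type $e_V$.

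\begin{Lem}\label{reduce}
Every $(V,\beta,\gamma)$ can be turned into a reduced one by operations that preserve the goodness of $\gamma$ and, separately, that of $\beta$. If both are good, the operations preserve the component of $\M(v)$.
\end{Lem}

\begin{proof}
The first operation replaces $V$ by $V_+\oplus V_0\oplus V_-$, restricts $\gamma$ to $V_+$, and projects $\beta$ to $V_-$. The result is split. It is a limit of $(E,t\theta)$ as $t\to0$: choose a smooth splitting of the filtration and conjugate by $t,1,t^{-1},1$ on $V_+,V_0,V_-,W$. (Compare Simpson's modifications \cite{Simpson10}.)

The second operation applies to split objects. If $\Ext^1(V_+,V_0\oplus V_-)$ or $\Ext^1(V_0,V_-)$ is nonzero, use a nonzero class to replace the corresponding direct sum by a nonsplit extension. Then $V_+$ is still a quotient of $V$ and $V_-$ is still a subbundle, so $\gamma$ and $\beta$ remain defined. Scaling the class joins the new object to the old one.

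After either operation, $\ker\gamma$ is an iterated extension of the old $V_-$, $V_0$ and $\ker(\gamma|V_+)$. So $\gamma$ remains good if it was good, and dually for $\beta$. If both are good, the two families just described consist of semistable objects.

Alternate the operations. The first preserves the HN polygon of $V$, and the second lowers it by Lemma \ref{polygon}. So we stop at a split object for which both $\Ext^1$ groups vanish. Then the subbundles $V_+\subset V_+\oplus V_0$ extend to all nearby bundles, and the HN slopes of the three subquotients keep their signs. Since some nearby bundle is general, the object is reduced.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1}]
A reduced semistable object consists of three independent pieces of prescribed types: a pair $(V_+,\gamma)$ with positive HN slopes and $\gamma$ good, a semistable bundle $V_0$, and a pair $(V_-,\beta)$ with negative HN slopes and $\beta$ good. If $V_+\neq0$, then $\gamma\neq0$. Goodness is an open condition, so the first piece varies in an open substack of the irreducible stack of Lemma \ref{surj}. The same holds dually for the third. Thus the reduced objects form a connected subset of $\M(v)$. By Lemma \ref{reduce}, it meets every component.

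Suppose that some bundle of type $e_V$ carries a good $\gamma$, and that another carries a good $\beta$. Reduce both. Taking $(V_+,\gamma)$ and $V_0$ from the first and $(V_-,\beta)$ from the second gives a semistable object of type $v$.

It remains to see that a good $\gamma$ exists if and only if $v$ satisfies $(\star)$; the statement for $\beta$ and $v^*$ is dual. The zero map is good on some bundle exactly when $e_V$ is nonpositive. By openness, Lemma \ref{surj} and (\ref{delta}), a nonzero good map exists exactly when $(p-1,2\tau-\Lambda^+,a^\flat)$ is nonpositive.
\end{proof}

\subsection{The case of positive genus}\label{positive}

\begin{Prop}\label{prop2}
If $g\geq1$, then $\M(v)$ is connected or empty. It is nonempty if and only if $-\Lambda^-\leq2\tau\leq\Lambda^+$.
\end{Prop}

Since $\Lambda^\pm\geq0$ and duality exchanges them, we may assume that $\tau\geq0$. A \emph{triple} is a Higgs bundle with $\beta=0$, regarded as a chain with $E_2=V$ and $E_1=W$. It is \emph{full} if $\gamma$ has torsion cokernel. Full triples form an irreducible stack by Lemma \ref{surj}. So the proposition follows from the next three lemmas.

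\begin{Lem}
Every component of $\M(v)$ contains a triple.
\end{Lem}

\begin{proof}
Let $E$ be a polystable point of least energy in the component. Each stable summand $F$ has least energy in its own component. So $F$ is a chain $F_l\oplus\dots\oplus F_{l+m}$, in which all consecutive maps are nonzero.

Suppose that $m\geq2$, and let $k$ be the even one of $m-1$ and $m$. Let $N$ be the kernel of the differential of $C_k(F,F)$, and let $Q$ be its cokernel modulo torsion. Then $Q^*\otimes K$ is the kernel of the differential of $C_{-k-1}(F,F)$. For $L\in\Jac$, sections of $N\otimes L$ and of $Q^*\otimes K\otimes L$ are maps $F\to F\otimes L$ that commute with $\theta$ and shift the grading. They vanish by stability.

We have $N\neq0$. This is clear if $k=m$. If $k=m-1$, then at the generic point $N$ contains $\theta h+h\theta$ for every $h:F_{l+m-1}\to F_{l+1}$. Lemma \ref{theta} now gives $\chi(N)<0$ and $\chi(Q)=-\chi(Q^*\otimes K)\geq0$. Hence $C_k(F,F)$ has negative Euler characteristic, and $\HH^1(C_k(F,F))\neq0$. Stability also gives $\HH^2(C_i(F,F))=0$ for all even $i$, so the moduli space is smooth at $F$. Some other point therefore flows to $F$ as $t\to\infty$. It has smaller energy, a contradiction. So every summand has $\beta=0$ or $\gamma=0$.

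Suppose that a summand $F^1=V^1\oplus W^1$ has $\gamma\neq0$ and a summand $F^2=V^2\oplus W^2$ has $\beta\neq0$. By stability, $V^1$ and $W^2$ have positive HN slopes, while $W^1$ and $V^2$ have negative ones. By (\ref{RR}), there are nonsplit extensions
\[
0\to V^2\to V'\to V^1\to0,\qquad 0\to W^1\to W'\to W^2\to0.
\]
The Higgs fields of $F^1$ and $F^2$ induce one on $E'=V'\oplus W'$. Multiplying it by $t$ has the same effect as dividing both extension classes by $t$. So $E'$ is semistable and flows to $F^1\oplus F^2$ as $t\to\infty$. By Lemma \ref{polygon}, $E'$ contains neither $F^1$ nor $F^2$. It is thus a different point of the moduli space, with smaller energy, a contradiction.

Hence $\beta=0$ or $\gamma=0$ on all of $E$. If $\beta\neq0$, then $\deg V<0$, which we excluded.
\end{proof}

\begin{Lem}
Every component of $\M(v)$ contains a semistable full triple.
\end{Lem}

\begin{proof}
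Choose a semistable triple $T$ in the component with $\gamma$ of greatest rank, and suppose that it is not full. Let $N=\ker\gamma$, and let $Q\otimes K$ be the cokernel of $\gamma$ modulo torsion. Both are nonzero, since $p\geq q$. Subsheaves of $N$ have degree $\leq0$, and quotients of $Q$ have degree $\geq0$.

Suppose first that there is a nonzero map $Q\to N\otimes L$ with $L\in\Jac$. Its image $U$ has degree zero. So $T$ defines the same point as $(U\otimes L^{-1},0)\oplus T'\oplus(0,U)$, where $T'$ is a semistable triple whose map has the same rank as $\gamma$. Move $L$ to the trivial bundle. Then turn on the map $\mathrm{id}\otimes\omega:U\to U\otimes K$, where $\omega$ is a nonzero holomorphic 1-form. This preserves semistability and increases the rank, a contradiction.

Suppose now that there is no such map. Then $\Ext^2(T,T)=\Hom(Q,N)^*=0$. By Lemma \ref{theta} and Serre duality, there is a nonzero map $\psi:N\to Q\otimes K$. The sheaf $\sHom(N,Q\otimes K)$ is the cokernel of $C_0(T,T)$ modulo torsion. As we are on a curve, $\psi$ lifts to $\Ext^1(T,T)$, and so to an actual deformation of $T$. Along it, the derivative of $\gamma$ maps the kernel nontrivially to the cokernel at a general point of $O$. So the rank increases, again a contradiction.
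\end{proof}

\begin{Lem}
A semistable full triple exists if and only if $2\tau\leq\Lambda^+$.
\end{Lem}

\begin{proof}
Semistability gives $\deg\ker\gamma\leq0$, so the inequality is necessary by Lemma \ref{surj}(b) and (\ref{delta}). Conversely, assume the inequality. By Lemma \ref{surj}, full triples exist, and a general one $T$ has $\deg\ker\gamma\leq0$. Suppose that $T$ is not semistable. Let $T'=(V',W')$ be the first step of its HN filtration for $\mu_{0^+}$, and let $T''=T/T'=(V'',W'')$. Then $\deg T'>0$.

We have $\Ext^2(T'',T)=0$ because $T$ is full, and $\Ext^2(T',T')=0$ by Lemma \ref{ext2}. So both maps
\[
\Ext^1(T,T)\to\Ext^1(T',T)\to\Ext^1(T',T'')
\]
are onto. Since $T$ is general, $T'$ extends to every first-order deformation of $T$, so the composite is zero. Hence $\Ext^1(T',T'')=0$, and $C_0(T',T'')$ has Euler characteristic $\geq0$. Its cokernel is torsion because $T''$ is full, so its kernel has Euler characteristic $\geq0$. But $\Hom(T',T''\otimes L)=0$ for all $L\in\Jac$. By Lemma \ref{theta} the kernel is zero. That is, there is no nonzero map $T'\to T''$ at the generic point.

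If the map of $T''$ has a kernel, this forces $V'=0$ and then $W''=0$, so $T'=(0,W)$. Otherwise the map of $T''$ is generically bijective, which forces $W'=0$, so $T'=(\ker\gamma,0)$. In both cases $\deg T'\leq0$, a contradiction.
\end{proof}

\subsection{The general case}\label{general}

For each slope $\mu_x$ of \S\ref{Higgs}, let $\nu_x(\mathbf e)$ be the number of irreducible components of the stack of $\mu_x$-semistable chains of type $\mathbf e$.

\begin{Prop}\label{recursion}
{\rm (a)} $\M(v)\neq\emptyset$ if and only if $(e_V,e_W)$ is a sum of pairs $(\sum_{j\text{ even}}e_j,\sum_{j\text{ odd}}e_j)$ with $\deg\mathbf e=0$ and $\nu_{0^+}(\mathbf e)>0$.

{\rm (b)} $\nu_\infty(\mathbf e)=1$ if the nonzero $e_j$ have consecutive indices and equal ranks, and $\delta(e_j,e_{j-1}\otimes K)\leq0$ for each consecutive pair. Otherwise $\nu_\infty(\mathbf e)=0$.

{\rm (c)} Let $0<s<\infty$ and $x=s^\pm$, or let $s=\infty$ and $x=\infty^-$. Then
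\[
\nu_s(\mathbf e)=\sum\nu_x(\mathbf e^1)\cdots\nu_x(\mathbf e^l).
\]
The sum is over all decompositions $\mathbf e=\mathbf e^1+\dots+\mathbf e^l$, $l\geq1$, with equal $\mu_s$, strictly decreasing $\mu_x$, and $\chi(\mathbf e^i,\mathbf e^j)=0$ for $i<j$.

{\rm (d)} These rules compute $\nu_{0^+}(\mathbf e)$ in finitely many steps.
\end{Prop}

\begin{proof}
(a) If $\M(v)\neq\emptyset$, it contains a sum of stable chains of degree zero. These have no gaps, so after an even shift their indices lie in our range. They are $\mu_{0^+}$-semistable. Conversely, $\mu_{0^+}$-semistable chains are $\mu_0$-semistable.

(b) The generic fibre of a chain is a sum of interval representations of a linear quiver. These are $w$-stable, with distinct slopes. So a chain is $\mu_\infty$-semistable exactly when a single interval occurs. Now apply Lemma \ref{surj} repeatedly.

(c) By Lemma \ref{ext2}, the $\mu_s$-semistable stack is smooth of dimension $-\chi(\mathbf e,\mathbf e)$. By the same lemma, each of its HN strata for $\mu_x$ is an iterated vector bundle stack over the product of the $\mu_x$-semistable stacks of types $\mathbf e^i$. The stratum has codimension $-\sum_{i<j}\chi(\mathbf e^i,\mathbf e^j)$, and each $\chi(\mathbf e^i,\mathbf e^j)=-\dim\Ext^1$ is at most $0$. The formula counts the components of the strata of codimension zero.

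(d) We first find a computable $s_0$ with $\nu_s(\mathbf e)=\nu_{\infty^-}(\mathbf e)$ for $s\geq s_0$. Let $E$ be $\mu_s$-semistable. Saturate the $w$-HN filtration of its generic fibre, and let $P^1,\dots,P^l$ be the subquotients, with $w$-slopes $w_1>\dots>w_l$. Put $d_j(P)=\deg P_j-j\kappa\rk P_j$. On the interval that supports $P^i$, the numbers $d_j(P^i)$ are nonincreasing. By Chebyshev's sum inequality,
\[
\sum_jc_jd_j(P^i)\leq w_i\sum_jd_j(P^i)\leq w_i\deg P^i.
\]
Semistability and summation by parts give $\sum_i(w_i-w(\mathbf e))\,\mu_s(P^i)\rk P^i\leq0$. Therefore
\[
s\sum_i(w_i-w(\mathbf e))^2\rk P^i\leq w(\mathbf e)\deg\mathbf e-\sum_jc_jd_j(\mathbf e).
\]
The $w_i$ lie in a fixed finite set, so $l=1$ once $s$ exceeds a computable bound. Then $E$ is $\mu_{\infty^-}$-semistable.

Conversely, let $E$ be $\mu_{\infty^-}$-semistable, with $h$ nonzero pieces, and let $E'$ be a subchain. Let $E^{(j)}$ be the saturated subchain of constant rank whose $j$th piece agrees generically with $E'_j$. The cokernels of its maps are no longer than those of $E$. Hence $\rk E^{(j)}=h\rk E'_j$ and $\deg E^{(j)}\geq h\deg E'_j-C$, with $C$ computable from $\mathbf e$. Since $\mu(E^{(j)})\leq\mu(E)$, we get $\mu(E')\leq\mu(E)+C$. Either $w(E')$ is less than $w(E)$ by a definite amount, or $w(E')=w(E)$ and $\mu(E')\leq\mu(E)$. So $E$ is $\mu_s$-semistable beyond a computable bound. This gives $s_0$.

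Now let $s\leq s_0$. In a $\mu_s$-semistable chain, add $sc_j$ to the HN slopes of the $j$th piece and list all the resulting numbers in order. Consecutive ones differ by at most $\kappa+sc_{p+q}$, since a larger gap gives a destabilizing subchain. So only finitely many, explicitly bounded, decompositions of $\mathbf e$ into $\mu_s$-semistable types of equal slope occur for $s\leq s_0$. Each one on which $w$ is nonconstant determines $s$. Between these values of $s$ the semistable stack does not change.

The sum in (c) for $s=\infty$ is also an explicit finite sum. The differences $d_{j-1}(\mathbf e^i)-d_j(\mathbf e^i)$ lie between $0$ and those of $\mathbf e$. Once these, the ranks and the weights are chosen, the equations $\chi=0$ determine the degrees.

Finally, in (c) the term with $l=1$ is $\nu_x(\mathbf e)$, and all other terms involve smaller ranks. By induction on the rank, we pass from $\nu_\infty(\mathbf e)$ to $\nu_{\infty^-}(\mathbf e)$, and then across finitely many values of $s$ to $\nu_{0^+}(\mathbf e)$.
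\end{proof}

\section{Irreducible representations and a ruled surface}\label{irreducible}

The aim of this section is to prove the following statement about the stable locus $\M^s(v)\subset\M(v)$.

\begin{Prop}\label{prop3}
If $v$ is not balanced, then $\M^s(v)$ is smooth, and irreducible if nonempty.
\end{Prop}

Let $S$ be the ruled surface obtained by adding a section $D$ at infinity to $T^*\Sigma$. The group $H=G\times\{\pm1\}$ acts on $S$, the second factor by scaling the fibres. By the spectral correspondence \cite[II, Lemma 6.8]{Simpson94}, our Higgs bundles are the $H$-equivariant pure one-dimensional sheaves on $S$ whose support misses $D$. The bundles $V$ and $W$ are the eigenbundles of $-1$ on the direct image. We call these sheaves \emph{interior}. In this section all sheaves are equivariant, and $\Hom$, $\Ext$ and $\chi$ refer to $H$-invariant parts.

Polarize $S$ by $D$ plus a large multiple of the pullback of $K_\Sigma$. For interior sheaves, (semi)stability with respect to invariant subsheaves then agrees with that of \S\ref{Higgs}. If $F$ is stable and $U$ is semistable with the same Hilbert polynomial, then every nonzero map $F\to U$ or $U\to F$ is an isomorphism.

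Let $\sigma F$ be the twist of $F$ by the sign character of $\{\pm1\}$. This twist exchanges $V$ and $W$. So if $F$ has type $v$, then $\sigma F$ does not, since $v$ is not balanced. The symplectic form of $T^*\Sigma$ is $G$-invariant and changes sign under $-1$. Serre duality therefore gives
\begin{equation}\label{Serre}
\Ext^2(F,U)=\Hom(U,\sigma F)^*
\end{equation}
for $F$ interior and $U$ arbitrary. In particular $\Ext^2(F,F)=0$ for $F\in\M^s(v)$. So $\M^s(v)$ is smooth of dimension $d=1-\chi(F,F)$. Let $X$ be one of its connected components.

\begin{Lem}\label{family}
There is a flat family $\mathcal U$ of semistable sheaves on $S$, parametrized by a smooth connected projective variety $B$ of dimension $d$, with the following property. The open set $B^\circ$ on which $\mathcal U_b$ is stable and interior is nonempty and maps dominantly to $X$.
\end{Lem}

\begin{proof}
For large $m$, the $H$-module $M=H^0(F(m))$ is the same for all $F\in X$. By \cite[I, Theorem 1.19]{Simpson94}, there is a projective scheme $R$ of quotients of $M\otimes\mathcal O_S(-m)$ whose $\mathrm{SL}(M)$-semistable points are the semistable sheaves $U$ with $M\cong H^0(U(m))$. The group $H$ acts on $R$. Let $Y\subset R^H$ be the closure of the irreducible set of points that represent $X$, and let $Z$ be the identity component of the centralizer of $H$ in $\mathrm{SL}(M)$.

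If a point of $Y$ is $\mathrm{SL}(M)$-unstable, then its optimal destabilizing flag \cite{Kempf} is $H$-invariant, so the point is $Z$-unstable. Thus $Z$-semistable points of $Y$ give semistable equivariant sheaves. Points that represent $X$ have finite stabilizers. Their orbits are closed in the semistable locus, because a limit of copies of a stable sheaf $F$ receives a nonzero map from $F$.

Kirwan's partial desingularization \cite{Kirwan}, \cite[Theorem 2.11]{ER} now gives a proper Deligne--Mumford stack with a map to $[Y^{ss}/Z]$ that is an isomorphism over the stable locus. This stack has a finite cover by a scheme \cite[Th\'eor\`eme 16.6]{LMB}. Apply Chow's lemma and resolution of singularities to a dominant component, and pull back the universal quotient. All of $B^\circ$ maps to $X$, since $B^\circ$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop3}]
For any Higgs bundle $F$ of type $v$, let $\mathcal K(F)$ be the perfect complex on $B$ with fibres $\mathrm R\!\Hom(F,\mathcal U_b)$. Its rank and its Chern classes in $H^*(B,\mathbb Q)$ are constant in connected families of sheaves $F$. Any two Higgs bundles of type $v$ are joined by such families: scale the Higgs fields to zero, and then deform $V$ and $W$. So the rank is $1-d$, and $c_d(-\mathcal K(F))$ does not depend on $F$.

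Let $F$ be stable. A nonzero map $\mathcal U_b\to\sigma F$ would be an isomorphism. Then $b\in B^\circ$, and $\sigma F$ would have type $v$, which is false. By (\ref{Serre}), $\Ext^2(F,\mathcal U_b)=0$ for every $b\in B$. Hence $\mathcal K(F)$ is represented by a map of vector bundles $A^0\to A^1$, with $\rk A^1-\rk A^0=d-1$. This map fails to be injective exactly at the points $b$ with $\mathcal U_b\cong F$.

If $F$ is a general point of $X$, these points form a nonempty finite set. This set has the expected codimension $d$, so $c_d(A^1-A^0)$ has positive degree by the Thom--Porteous formula \cite[Theorem 14.4]{Fulton}. If instead $F\in\M^s(v)\setminus X$, there are no such points. The cokernel is then a vector bundle of rank $d-1$, so $d\geq1$ and $c_d(A^1-A^0)=0$. This contradiction shows that $X=\M^s(v)$.
\end{proof}

\textbf{Remark.} Let $O$ be a genus $2$ surface without cone points, with $p=q=1$ and $\tau=0$. The irreducible representations give a complex manifold of dimension $5$. Those with $V\cong W$ are given by a line bundle and two independent 1-forms, up to one scaling. They form a proper closed subvariety of dimension $2+4-1=5$. So the irreducible locus of this balanced type is disconnected. For $\mathrm{PSL}(2,\mathbb R)$, this phenomenon was found by March\'e and Wolff \cite{MW}.

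\section{A disconnected type}\label{counter}

We now show that reducible representations can carry an invariant that the type does not see. Let
\[
\Gamma=\langle u_1,u_2,u_3,u_4\mid u_1^2=u_2^2=u_3^2=u_4^{12}=u_1u_2u_3u_4=1\rangle.
\]

\begin{Prop}\label{prop4}
For all $p\geq q\geq2$, there are two representations $\Gamma\to\U(p,q)$ of the same type that lie in different components.
\end{Prop}

\begin{proof}
Take the three generating half-turns of a Fuchsian group of signature $(2,2,2,3)$. Lift them to involutions $\varphi(u_1),\varphi(u_2),\varphi(u_3)\in\U(1,1)$, with eigenvalue $-1$ on a positive vector and $+1$ on a negative vector. Let $\varphi(u_4)$ be the inverse of their product. It has determinant $-1$, and the ratio of its eigenvalues is a primitive cube root of unity. So both eigenvalues satisfy $\lambda^6=-1$, and $\varphi$ is a representation of $\Gamma$.

Define characters by their values on $u_1,\dots,u_4$:
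\[
\varepsilon=(-1,-1,1,1),\qquad\psi=(-1,1,1,-1).
\]
With subscripts for the sign of the Hermitian form, put
\[
\rho=\varphi\oplus1_+\oplus\varepsilon_-\oplus\psi_+^{\oplus(p-2)}\oplus\psi_-^{\oplus(q-2)},\qquad
\rho'=\varepsilon\varphi\oplus\varepsilon_+\oplus1_-\oplus\psi_+^{\oplus(p-2)}\oplus\psi_-^{\oplus(q-2)}.
\]
In both cases, $u_1$ and $u_2$ act on the first three summands with eigenvalues $\{1,-1\}$ on the positive part and $\{1,-1\}$ on the negative part. The two representations agree on $u_3$ and $u_4$. Both have the Toledo invariant of $\varphi$. So they have the same type $v$.

Let $r=p+q$ and $\eta\in\R^+(v)$. The fixed spaces of $\eta(u_1),\dots,\eta(u_4)$ have codimensions $r-2,\,2,\,1,\,r-2$. For $\varepsilon\eta$ the codimensions are $2,\,r-2,\,1,\,r-2$. Both sums are $2r-1$. By Scott's inequality \cite{Scott}, the sum is at least $2r$ when neither the representation nor its dual has a nonzero invariant vector. Hence $\eta$ contains both the trivial character and $\varepsilon$.

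Both characters lie in the fixed space of $\eta(u_4)$, which has dimension $2$. So the $\Gamma$-invariant vectors form a line, which depends continuously on $\eta\in\R^+(v)$. By semisimplicity this line is complementary to the span of the vectors $\eta(u)x-x$, and it is orthogonal to that span. So it is not isotropic, and its sign is locally constant on $\R^+(v)$. The sign is positive for $\rho$ and negative for $\rho'$. By \S\ref{Toledo}, they lie in different components of $\R(v)$.
\end{proof}

\section{Main Theorem and an Example}\label{main}

We now collect the results and make them explicit for $\PU(2,1)$.

\begin{proof}[Proof of the Main Theorem]
By \S\ref{Toledo} and Lemma \ref{NAH}, the components of $\R(v)$ correspond to those of $\M(v)$. Parts (i)--(iii) are Propositions \ref{prop1} and \ref{prop2}, part (iv) is Proposition \ref{recursion}, and part (vi) is Proposition \ref{prop4}. For (v), the conjugacy classes of irreducible representations form a Zariski open subset of $\M^s(v)$, which is connected by Proposition \ref{prop3}. Its preimage in $\R(v)$ is connected because $\U(p,q)$ is.
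\end{proof}

For a representation into $\PU(p,q)$, the bundle $\sHom(W,V)$ is still defined, and we set $\tau=\deg\sHom(W,V)/(p+q)$.

\begin{Cor}\label{projective}
Suppose that $q=1$, or that $g\geq1$ and $\gcd(p,q)=1$. Two representations $\rho,\rho':\Gamma\to\PU(p,q)$ lie in the same component if and only if they have the same Toledo invariant and $\rho(u_k)$ is conjugate to $\rho'(u_k)$ for every $k$.
\end{Cor}

\begin{proof}
The conditions are necessary, as in \S\ref{Toledo}. Conversely, lift $\rho(u_k)$ and $\rho'(u_k)$ to conjugate elements of $\U(p,q)$ of order dividing $m_k$, and lift the other standard generators arbitrarily. The long relation then holds up to a scalar. Taking determinants shows that its order divides $m_0=(p+q)m_1\cdots m_n$. So $\rho$ and $\rho'$ lift to the orbifold with one more cone point, of order $m_0$, where they have scalar weights $c$ and $c'$. By (\ref{cong}), $p(c-c')$ and $q(c-c')$ are integers, so $c=c'$. The lifts have the same type, and part (i) of the Main Theorem applies.
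\end{proof}

Now let $g=0$ and $(p,q)=(2,1)$. Prescribe rotation angles $2\pi x_k$ and $2\pi y_k$ for $\rho(u_k)$ at a fixed point in the ball, where $0\leq x_k\leq y_k<1$ lie in $\frac1{m_k}\Z$. Let $\tau$ be such that $N=3\tau-\sum(x_k+y_k)$ is an integer; this is necessary for existence. Then
\[
\Lambda^+=-2+\sum y_k,\qquad\Lambda^-=-2+\sum\max(\fr{-x_k},\fr{-y_k}).
\]
Put $z_k=y_k-x_k$ and
\[
\Delta=\min\Bigl\{\sum_{k\notin I}z_k+\sum_{k\in I}(1-z_k)\;:\;I\subset\{1,\dots,n\},\ \#I\not\equiv N\ (\mathrm{mod}\ 2)\Bigr\}.
\]

\begin{Cor}\label{closed}
For $g=0$, the components of $\Hom(\Gamma,\PU(2,1))$ correspond bijectively to the data $(\tau,x,y)$ as above that satisfy, for each choice of sign,
\[
\pm2\tau\leq\Lambda^\pm\quad\text{or}\quad\pm\tau\leq\min(0,\Delta-1).
\]
If the $m_k$ are pairwise coprime, the components of $\Hom(\Gamma,\U(2,1))$ correspond bijectively to those of these data for which $m_1\cdots m_n\tau\in\Z$.
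\end{Cor}

\begin{proof}
Add a cone point as in Corollary \ref{projective}, with all weights there equal to $\fr{-\tau}$, and take $a_{k,\bullet}=(x_k,y_k)$ and $b_{k,1}=0$ elsewhere. The second alternative in $(\star)$ reads $2\tau\leq\Lambda^+$. After twisting by $W^{-1}$, the first says that a general bundle $T$ of rank $2$, degree $3\tau$ and weights $(x_k,y_k)$ has no subsheaf of slope greater than $\tau$.

Write the type of $T$ as a sum of rank one types $e_1+e_2$. Let $I$ be the set of $k$ at which $e_1$ has the strictly larger weight. By (\ref{RR}), the equation $\chi(e_1,e_2)=0$ reads
\[
\deg e_1-\deg e_2=1-\sum_{k\notin I}z_k-\sum_{k\in I}(1-z_k).
\]
The resulting degrees are compatible with the weights exactly when $\#I\not\equiv N$ modulo $2$. Sets $I$ containing an index with $z_k=0$ give sums at least $1$, so allowing them does not change $\min(1,\Delta)$. By Lemma \ref{generic}, the greatest HN slope of $T$ is $\frac12(3\tau+\max(0,1-\Delta))$. This is at most $\tau$ exactly when $\tau\leq\min(0,\Delta-1)$. The dual of a general bundle is general, which gives the condition for $v^*$.

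If the $m_k$ are pairwise coprime, the congruence $-\tau\equiv\sum b_{k,1}$ has a solution exactly when $m_1\cdots m_n\tau\in\Z$, and the solution is unique. So such data correspond bijectively to $\U(2,1)$ types on $O$, and $(\star)$ takes the same form for them.
\end{proof}

\textbf{Example.} Let $(m_1,m_2,m_3)=(2,3,11)$, the example of \cite{Krebs}. We list the components of $\Hom(\Gamma,\U(2,1))$ with $\tau\geq0$. If some $x_k=y_k=0$, then the representation is trivial. Otherwise $y_1=\frac12$, and $N\in\Z$ forces $(x_2,y_2)=(\frac13,\frac23)$, so $\Lambda^+=y_3-\frac56$. If $\tau=0$, then $x_1=\frac12$, $N=-3$ and $\Delta\leq\min(\frac13+z_3,\frac53-z_3)<1$. So in all cases we need $0\leq2\tau\leq y_3-\frac56$. Hence $y_3=\frac{10}{11}$, and
\[
(\tau,x_1,x_3)=\bigl(0,\tfrac12,\tfrac1{11}\bigr),\quad\bigl(\tfrac1{66},0,\tfrac7{11}\bigr)\quad\text{or}\quad\bigl(\tfrac1{33},\tfrac12,\tfrac2{11}\bigr).
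\]
The condition with the minus sign holds in all three cases, since $\Lambda^-=\frac5{66}$, $\Delta=\frac{73}{66}$ and $\Lambda^-=-\frac1{66}$, respectively. Adding the duals of the last two and the trivial representation, we find exactly six components. The five values $3\tau=0,\pm\frac1{22},\pm\frac1{11}$ are those listed in \cite{Krebs}. The five nontrivial components agree in number with the irreducible representations that Khoi \cite{Khoi} found by direct computation.

\begin{thebibliography}{99}

\bibitem{AW} S. Agnihotri and C. Woodward, \emph{Eigenvalues of products of unitary matrices and quantum Schubert calculus}, Math. Res. Lett. 5 (1998).

\bibitem{ALS} D. Alessandrini, G.-S. Lee and F. Schaffhauser, \emph{Hitchin components for orbifolds}, arXiv:1811.05366.

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London A 308 (1983).

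\bibitem{Belkale} P. Belkale, \emph{Local systems on $\mathbb P^1-S$ for $S$ a finite set}, Compositio Math. 129 (2001).

\bibitem{BGG} S. Bradlow, O. Garc\'ia-Prada and P. Gothen, \emph{Surface group representations and $\U(p,q)$-Higgs bundles}, J. Differential Geom. 64 (2003).

\bibitem{BGGH} S. Bradlow, O. Garc\'ia-Prada, P. Gothen and J. Heinloth, \emph{Irreducibility of moduli of semistable chains and applications to $\U(p,q)$-Higgs bundles}, arXiv:1703.06168.

\bibitem{Do} V. C. Do, \emph{On the motives of moduli of parabolic chains and parabolic Higgs bundles}, arXiv:1405.3763.

\bibitem{ER} D. Edidin and D. Rydh, \emph{Canonical reduction of stabilizers for Artin stacks with good moduli spaces}, Duke Math. J. 170 (2021).

\bibitem{Fulton} W. Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{FS} M. Furuta and B. Steer, \emph{Seifert fibred homology 3-spheres and the Yang--Mills equations on Riemann surfaces with marked points}, Adv. Math. 96 (1992).

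\bibitem{GPH} O. Garc\'ia-Prada and J. Heinloth, \emph{The $y$-genus of the moduli space of $\mathrm{PGL}_n$-Higgs bundles on a curve (for degree coprime to $n$)}, Duke Math. J. 162 (2013).

\bibitem{GLM} O. Garc\'ia-Prada, M. Logares and V. Mu\~noz, \emph{Moduli spaces of parabolic $\U(p,q)$-Higgs bundles}, Q. J. Math. 60 (2009); arXiv:math/0603365.

\bibitem{Hitchin} N. Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987).

\bibitem{JN} M. Jankins and W. Neumann, \emph{Homomorphisms of Fuchsian groups to $\mathrm{PSL}(2,\mathbb R)$}, Comment. Math. Helv. 60 (1985).

\bibitem{KLS} D. Kaledin, M. Lehn and Ch. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).

\bibitem{Kempf} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem{Khoi} V. T. Khoi, \emph{On the $\mathrm{SU}(2,1)$ representation space of the Brieskorn homology spheres}, arXiv:0811.2289.

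\bibitem{Kirwan} F. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. 122 (1985).

\bibitem{Krebs} M. Krebs, \emph{Toledo invariants of Higgs bundles on elliptic surfaces associated to base orbifolds of Seifert fibered homology 3-spheres}, arXiv:math/0503509.

\bibitem{LMB} G. Laumon and L. Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{MW} J. March\'e and M. Wolff, \emph{The modular action on $\mathrm{PSL}_2(\mathbb R)$-characters in genus 2}, Duke Math. J. 165 (2016).

\bibitem{MZ} A. Marc-Zwecker, \emph{Horn's problem in $\PU(n,1)$}, arXiv:2507.17362.

\bibitem{Markman} E. Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002).

\bibitem{Mondello} G. Mondello, \emph{Topology of representation spaces of surface groups in $\mathrm{PSL}_2(\mathbb R)$ with assigned boundary monodromy and nonzero Euler number}, Pure Appl. Math. Q. 12 (2016).

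\bibitem{Mukai} S. Mukai, \emph{On the moduli space of bundles on K3 surfaces, I}, in: Vector Bundles on Algebraic Varieties (Bombay, 1984), Oxford Univ. Press, 1987.

\bibitem{NS} B. Nasatyr and B. Steer, \emph{Orbifold Riemann surfaces and the Yang--Mills--Higgs equations}, Ann. Scuola Norm. Sup. Pisa 22 (1995).

\bibitem{RS} R. W. Richardson and P. Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. 42 (1990).

\bibitem{Scott} L. L. Scott, \emph{Matrices and cohomology}, Ann. of Math. 105 (1977).

\bibitem{Simpson92} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992).

\bibitem{Simpson94} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety, I, II}, Publ. Math. IH\'ES 79, 80 (1994).

\bibitem{Simpson10} C. Simpson, \emph{Iterated destabilizing modifications for vector bundles with connection}, Contemp. Math. 522 (2010).

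\bibitem{TT} N. Tholozan and J. Toulisse, \emph{Compact connected components in relative character varieties of punctured spheres}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021).

\bibitem{Wu} C. Wu, \emph{Minimal energy local systems on curves}, arXiv:2503.19250.

\bibitem{Xia} E. Z. Xia, \emph{The moduli of flat $\U(p,1)$ structures on Riemann surfaces}, Geom. Dedicata 97 (2003).

\end{thebibliography}

\end{document}
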